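\documentclass[aip,apl,reprint,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\title{Exact Bandwidth Limit of Multimode Parametric Amplifiers and a
Near-Optimal Design for the K Band}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest instantaneous bandwidth that pumping can
extract from a multimode resonator of given total linewidth
$\kappa_\Sigma$. For any number of modes and any pump strengths, a
stable quantum-limited amplifier with 20~dB peak gain has a 3-dB
bandwidth below $1.80\,\kappa_\Sigma$. We obtain the limit for every
gain and ripple, and prove that chains of gain and conversion links
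approach it for every ratio of signal to idler linewidth. For the
recently demonstrated K-band SNAIL-array amplifier, we give a
closed-form three-mode design whose bandwidth is at least
$1.5\,\kappa_\Sigma$ at every gain from 20~dB upward, or
$1.25\,\kappa_\Sigma$ with a lossy, overcoupled signal mode. This is
more than 35 times the bandwidth of two-mode operation. The design needs
stronger pumps, but raises neither the highest pump frequency nor the
added noise at a given gain. All results are derived in the linear
coupled-mode model and have not been tested experimentally.
\end{abstract}

\maketitle

Superconducting qubits now operate above 20~GHz and at temperatures
above 200~mK~\cite{anferov}. Reading out such qubits quickly, or several
at a time, calls for a K-band amplifier that holds high gain and
near-quantum-limited noise over a wide band at a single bias point.

Resonant K-band amplifiers meet the gain requirement, but their
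instantaneous bandwidth is small. Wang \textit{et al.} obtained 10~MHz
at 20~dB gain with a kinetic-inductance resonator~\cite{wang}. Building
on the array-mode amplifier of Sivak \textit{et al.}~\cite{sivak}, Ahn
and Manucharyan paired the K-band modes of an array of superconducting
nonlinear asymmetric inductive elements (SNAILs) with low-frequency
idler modes~\cite{ahn}. Their device is tunable from 19.6 to 25.6~GHz
with pumps below 32.2~GHz, and its bandwidth at 20~dB is 2.6--11.7~MHz.
It follows the law of the two-mode nondegenerate parametric amplifier
(NDPA), which at high absolute gain $G$ reads
\begin{equation}
W_{\mathrm{NDPA}}\simeq\frac{\alpha_s}{\sqrt G}\,
\frac{2\kappa_s\kappa_i}{\kappa_s+\kappa_i}.
\label{eq:ndpa}
\end{equation}
Here $W$ is the bandwidth in angular frequency, $\kappa_s$ and
$\kappa_i$ are the signal and idler energy-decay rates, and
$\alpha_s=\kappa_{s,\mathrm{ext}}/\kappa_s$.

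Two approaches improve on this law. Impedance matching embeds the gain
element in a filter network~\cite{getsinger,roy,naaman}, with classical
limits set by the strength of the pumped
element~\cite{fano,kuh,aron}. Alternatively, gain can be balanced
against frequency conversion or detuning, which makes the bandwidth
independent of gain~\cite{mc14,bog}. The phase-sensitive Bogoliubov
amplifier of Metelmann \textit{et al.} has a maximally flat bandwidth
$\sqrt2\kappa$ for two modes of equal linewidth $\kappa$~\cite{bog}, and
Zapata \textit{et al.} measured a sixfold broadening at 20~dB with two
pumps~\cite{zapata}. Both experiments attribute a shortfall in bandwidth
to asymmetric damping. An array offers many modes, with unequal
linewidths, and many possible pumps. To our knowledge, the largest
bandwidth obtainable from given linewidths has not been determined.

In this Letter, we show that it is fixed by the sum of the linewidths
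and the allowed gain ripple. We derive the exact constant and construct
amplifiers that approach it however unequal the signal and idler
linewidths are. We then give a three-mode design for the architecture of
Ref.~\cite{ahn} that includes damping in every mode and reaches 94\% of
the limit at high gain.

We consider $N$ modes under stiff pumps, in a rotating frame in which
the couplings are stationary. Let $\hat x_j=\hat a_j$ and $\sigma_j=+1$
for signal-like modes, and $\hat x_j=\hat a_j^\dagger$ and
$\sigma_j=-1$ for idler-like modes. The Hamiltonian is
\begin{equation}
\frac{\hat H}{\hbar}=\sum_{jk}h_{jk}\hat x_j^\dagger\hat x_k ,
\label{eq:H}
\end{equation}
where $h$ is an arbitrary Hermitian matrix. An off-diagonal element
describes conversion if $\sigma_j=\sigma_k$ and gain otherwise. Mode $j$
decays at rate $\kappa_j\ge0$, and mode 1 is the signal mode. At
detuning $\omega$ from its frame frequency, the reflection coefficient is
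\begin{equation}
r=1-i\kappa_{s,\mathrm{ext}}\left[(\omega-M)^{-1}\right]_{11},
\quad M=\sigma h-\frac{i\kappa}{2},
\label{eq:r}
\end{equation}
where $\sigma$ and $\kappa$ are diagonal matrices. For $N=2$ this is the
model fitted in Ref.~\cite{ahn}. We use the absolute gain $G=|r|^2$,
without normalizing to the pump-off reflection. The amplifier is stable
when all eigenvalues of $M$ lie in the open lower half-plane. As in
Ref.~\cite{ahn}, we write the output noise as
$GN_{\mathrm{sig}}+(G-1)N_{\mathrm{add}}$, so that the quantum limit is
$N_{\mathrm{add}}=1/2$~\cite{caves}.

We first bound the bandwidth. Fix $1<G_-<G_+$, suppose that the gain
nowhere exceeds $G_+$, and let $W$ be the total length of the set of
detunings with $G\ge G_-$. Every stable quantum-limited amplifier then
satisfies
\begin{equation}
W\le\frac{\pi\kappa_\Sigma}{2b},\qquad
b=\artanh\sqrt{\frac{G_--1}{G_+-1}},
\label{eq:limit}
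\end{equation}
where $\kappa_\Sigma=\sum_j\kappa_j$. The number of modes, the coupling
graph, and the pump strengths do not appear. For a 3-dB window,
$G_-=G_+/2$, the limit is $1.797\,\kappa_\Sigma$ at 20~dB and tends to
$\pi\kappa_\Sigma/[2\ln(1+\sqrt2)]=1.782\,\kappa_\Sigma$ at high gain.
Giving up the quantum limit changes little: with arbitrary internal
loss, $W<1.90\,\kappa_\Sigma$ at 20~dB. The bound arises because pumps
move the poles of $r$ but cannot change the sum of their decay rates.
The proof is given in Supplementary Material, Sec.~I.

We next show that Eq.~\eqref{eq:limit} cannot be improved. Take any
$\kappa_s,\kappa_i>0$, any gain window, and any
$W<\pi(\kappa_s+\kappa_i)/(2b)$. For all sufficiently large $N$ there is
a stable chain of $N$ modes and $N-1$ pumped links, damped only at its
ends with rates $\kappa_s$ and $\kappa_i$, that has
$N_{\mathrm{add}}=1/2$, $G\le G_+$ everywhere, and $G\ge G_-$ on a single
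interval of length $W$. Its gain profile is of Chebyshev type. The
profile fixes each zero of $r$ only up to reflection in the real axis,
and we use this freedom to absorb the difference $\kappa_s-\kappa_i$.
The construction is given in Supplementary Material, Sec.~II.

For comparison, the maximally flat Bogoliubov amplifier has
$W=0.71\,\kappa_\Sigma$. Identical lossless signal and idler matching
networks joined by one gain element cannot exceed $0.60\,\kappa_\Sigma$
in the 20-dB, 3-dB window at any filter order (Supplementary Material,
Sec.~I). Our shortest chain, $N=2$ with $\kappa_s=\kappa_i$, is the
detuned amplifier of Ref.~\cite{bog}, made nondegenerate and driven past
its flat point. It reaches $1.57\,\kappa_\Sigma$, but requires equal
linewidths and a gain coupling of $3.9\,W$.

We now turn to the K-band array, where all modes are damped and the
widely separated signal and idler modes need not have equal linewidths.
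We assume $0<\kappa_i\le\kappa_s$, keep the gain pump at
$\omega_s+\omega_i$, and add a conversion pump at $\omega_d-\omega_i$
that couples the idler to a second high-frequency mode $d$, the dump mode:
\begin{equation}
\frac{\hat H}{\hbar}=\lambda\hat a_s^\dagger\hat a_i^\dagger
+J\hat a_d^\dagger\hat a_i+\mathrm{H.c.}
\label{eq:three}
\end{equation}
For a K-band dump mode, the added pump is the lower of the two in
frequency. This coupling graph is known from dissipative and
optomechanical amplifiers~\cite{mc14,ockeloen} and PT-symmetric
sensors~\cite{li}. Our contribution is an operating point that places
the three poles exactly at the Chebyshev positions, for any such idler
linewidth and any gain. For a half-bandwidth $w$ and a parameter $\nu>1$
that sets the gain, we choose
\begin{equation}
\begin{gathered}
\kappa_d=\kappa_s-\kappa_i/\nu,\\
\lambda^2=\frac{\nu-1}{2}\,q(-\kappa_s/2),\qquad
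J^2=\frac{\nu+1}{2}\,q(-\kappa_d/2),
\end{gathered}
\label{eq:design}
\end{equation}
where $q(s)=s^2+\mu s+\mu^2+3w^2/4$ and $\mu=\kappa_\Sigma/4$. The
amplifier is then always stable. For every peak gain of 20~dB or more,
suitable $\nu$ and $w$ give a contiguous 3-dB bandwidth
\begin{equation}
W\ge
\begin{cases}
1.5\,\kappa_\Sigma, & \alpha_s=1,\\
1.25\,\kappa_\Sigma, & \alpha_s\ge1/2,\\
\kappa_\Sigma, & \alpha_s>0 .
\end{cases}
\label{eq:guarantee}
\end{equation}
At sufficiently high gain, $1.67\,\kappa_\Sigma$ is reached for every
$\alpha_s$. These operating points have $\nu\ge8$, so $\kappa_\Sigma$ is
at least 2.87 times the harmonic-mean linewidth in Eq.~\eqref{eq:ndpa}.
The bandwidth therefore exceeds Eq.~\eqref{eq:ndpa} more than 35-fold at
20~dB, and the advantage grows as $\sqrt G$ while the couplings grow only
as $G^{1/4}$. The linewidth $\kappa_d$ need not be set in fabrication.
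Two modes whose linewidths bracket it act exactly as such a dump mode
when two further conversion pumps are applied. These statements are
proved in Supplementary Material, Sec.~III.

As an illustration, take $\kappa_s/2\pi=60$~MHz, $\kappa_i/2\pi=20$~MHz,
and $\alpha_s=1$. These are assumed values, for which
Eq.~\eqref{eq:ndpa} gives 3~MHz at 20~dB, near the lower end of the
range measured in Ref.~\cite{ahn}. With $\nu=12$ and
$w=3\kappa_\Sigma/4$, Eq.~\eqref{eq:design} gives
$\kappa_d/2\pi=58.3$~MHz, $\lambda/2\pi=224$~MHz, and $J/2\pi=243$~MHz.
The gain then lies between 17.7 and 20.4~dB over 207~MHz. Here
$\lambda=1.1\,W$, compared with about $5\,W$ for the NDPA.

Finally, we consider the added noise. Both internal modes are
idler-like, so at zero temperature their damping adds no excess noise, and
\begin{equation}
N_{\mathrm{add}}\le\frac12+\frac{1-\alpha_s}{\alpha_s}\,
\frac{\sqrt G+1}{\sqrt G-1}
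\label{eq:noise}
\end{equation}
across the band. The right-hand side is the added noise of the resonant
NDPA at the same gain. At finite temperature, most of the idler noise is
drawn from the high-frequency bath of the dump mode, as in
reservoir-cooled optomechanical amplifiers~\cite{nunnenkamp}. In the
example above, with a 6.6-GHz idler, a 22-GHz dump mode, and baths at
200~mK, $N_{\mathrm{add}}$ falls from 0.76 for the NDPA to less than
0.53 across the band.

The improvement is established within the model of Eq.~\eqref{eq:r}, and
we do not claim a measured record. The gain coupling in the example is
14 times that of the NDPA, and whether the existing device sustains it
must be determined experimentally. The modes must also be chosen so that
the pumps do not resonantly couple unintended pairs. Static Kerr shifts
can be absorbed into the pump frequencies, but gain compression lies
outside the model, and we claim no increase in compression power.

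In conclusion, we have found the exact bandwidth limit of
quantum-limited multimode parametric amplifiers with a given total
linewidth. The limit remains finite at high gain and can be approached
for any ratio of signal to idler linewidth. A three-mode design recovers
most of it while keeping the low-frequency idler that makes K-band
three-wave mixing practical. Within this model, a substantially wider
band requires more total damping, whatever pumps are applied.

\section*{SUPPLEMENTARY MATERIAL}
The supplementary material, appended below, contains the proof of the
bandwidth limit, the construction of the chains that approach it, and
the analysis of the three-mode amplifier.

\section*{DATA AVAILABILITY}
No measurements or simulations were performed. All numbers are quoted
from the cited papers or evaluated from the formulas given here.

\clearpage
\onecolumngrid
\begin{center}
{\large\bfseries Supplementary Material: Exact Bandwidth Limit of
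Multimode Parametric Amplifiers\\ and a Near-Optimal Design for the K Band}
\end{center}
\setcounter{equation}{0}
\setcounter{section}{0}
\setcounter{secnumdepth}{2}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Bandwidth limit}

This section proves Eq.~\eqref{eq:limit} and its extension to lossy
amplifiers. All rates are angular frequencies. The logarithmic integrals
are of the type used by Bode and Fano~\cite{fano}. The additional step
is to write one such integral for every gain level and to average over
levels with the arcsine (equilibrium) distribution of potential theory.

\subsection{Gain and added noise}

Let $\chi=(\omega-M)^{-1}$ with $\omega$ real. The Langevin equations are
$\dot{\hat x}_j=-i(M\hat x)_j+\sqrt{\kappa_j}\,\hat x_{j,\mathrm{in}}$,
with the input of mode 1 split into its external and internal parts, and
$\hat a_{\mathrm{out}}=\hat a_{\mathrm{in}}
-\sqrt{\kappa_{s,\mathrm{ext}}}\,\hat x_1$. The total power transmissions
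to the output from the idler-like baths and from the signal-like loss
baths are, respectively,
\begin{equation}
u=\kappa_{s,\mathrm{ext}}\sum_{\sigma_j=-1}\kappa_j|\chi_{1j}|^2,
\qquad
\ell=\kappa_{s,\mathrm{ext}}\Big(\kappa_{s,\mathrm{int}}|\chi_{11}|^2
+\sum_{j>1,\;\sigma_j=+1}\kappa_j|\chi_{1j}|^2\Big).
\label{S:ul}
\end{equation}
Since $M\sigma-\sigma M^\dagger=-i\kappa\sigma$, we have
$\chi\sigma-\sigma\chi^\dagger=-i\chi\kappa\sigma\chi^\dagger$. The
$(1,1)$ element gives
$-2\im\chi_{11}=\sum_j\sigma_j\kappa_j|\chi_{1j}|^2$. Substituting into
$G=|1-i\kappa_{s,\mathrm{ext}}\chi_{11}|^2$, we find, for vacuum baths,
\begin{equation}
G=1+u-\ell,\qquad
N_{\mathrm{add}}=\frac{u+\ell}{2(G-1)}=\frac12+\frac{\ell}{G-1}.
\label{S:G}
\end{equation}
An amplifier that is quantum limited on an interval has $\ell=0$ there.
Because $\ell$ is a rational function of $\omega$, it then vanishes
identically, and $G\ge1$ at all frequencies.

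If the signal mode is the only damped signal-like mode, then
$\ell=|1-r|^2(1-\alpha_s)/\alpha_s$. The inequality $|1-r|\le\sqrt G+1$
gives Eq.~\eqref{eq:noise}. Equality holds for the NDPA on resonance,
where $r=-\sqrt G$.

\subsection{Sum rule}

By the matrix determinant lemma, $r=Z/D$, where
\begin{equation}
D(\omega)=\det(\omega-M),\qquad
Z(\omega)=\det(\omega-M-i\kappa_{s,\mathrm{ext}}e_1e_1^{T})
\end{equation}
are monic of degree $N$ and $e_1$ is the first basis vector. The trace
of $\sigma h$ is real. For a stable amplifier, the zeros $\omega_k$ of
$D$ therefore obey
\begin{equation}
\sum_k|\im\omega_k|=-\im\operatorname{tr}M=\kappa_\Sigma/2 .
\label{S:trace}
\end{equation}
We regard $|D|^2$ and $|Z|^2$ as real monic polynomials of degree $2N$.
The $\omega^{N-1}$ coefficients of $D$ and $Z$ have the same real part,
so $G-1=O(\omega^{-2})$ at large $|\omega|$.

For any complex $z$, direct integration gives
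\begin{equation}
\int_{-\Omega}^{\Omega}\ln|\omega-z|\,d\omega
=2\Omega\ln\Omega-2\Omega+\pi|\im z|+o(1),\qquad\Omega\to\infty .
\label{S:log}
\end{equation}
For real $c\ne1$, the polynomial $F_c=(c|D|^2-|Z|^2)/(c-1)$ is monic of
degree $2N$, and $(c-1)/(c-G)=|D|^2/F_c$. Applying Eq.~\eqref{S:log} to
each linear factor and using Eq.~\eqref{S:trace}, we obtain
\begin{equation}
\int_{-\infty}^{\infty}\ln\left|\frac{c-1}{c-G(\omega)}\right|d\omega
=\pi\kappa_\Sigma-\pi\!\!\sum_{F_c(z)=0}\!\!|\im z|
\le\pi\kappa_\Sigma .
\label{S:level}
\end{equation}

Now set $c(\theta)=G_m+G_h\cos\theta$, with $G_m=(G_++G_-)/2$ and
$G_h=(G_+-G_-)/2$. For $0\le G\le G_+$ we have the standard integral
\begin{equation}
\frac1\pi\int_0^\pi\ln|c(\theta)-G|\,d\theta=\ln\frac{G_h}{2}+g(G),
\qquad
g(G)=\begin{cases}
\arcosh[(G_m-G)/G_h], & G<G_-,\\
0, & G_-\le G\le G_+ .
\end{cases}
\label{S:g}
\end{equation}
The definition of $b$ gives $\cosh2b=(G_m-1)/G_h$, so $g(1)=2b$. We
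average Eq.~\eqref{S:level} over $\theta$. The two integrations can be
exchanged because the double integral converges absolutely: at large
$|\omega|$ the integrand is $O(\omega^{-2})$ uniformly in $\theta$, and
$\int_0^\pi|\ln|c(\theta)-G||\,d\theta$ is bounded for $G\in[0,G_+]$.
The result is
\begin{equation}
\int_{-\infty}^{\infty}\big[2b-g(G(\omega))\big]\,d\omega
\le\pi\kappa_\Sigma .
\label{S:sum}
\end{equation}
The integrand equals $2b$ wherever $G\ge G_-$. Since $g$ is
nonincreasing, it is nonnegative wherever $G\ge1$. For a quantum-limited
amplifier this gives $2bW\le\pi\kappa_\Sigma$, which is
Eq.~\eqref{eq:limit}.

\subsection{Arbitrary internal loss}

With loss, $G$ may fall below 1 outside the band, where the integrand of
Eq.~\eqref{S:sum} is then negative. To control these regions, we add
$\eta$ times the $c=0$ case of Eq.~\eqref{S:level}, with
$\eta=[(G_+-1)(G_--1)]^{-1/2}$:
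\begin{equation}
\int_{-\infty}^{\infty}\Phi(G(\omega))\,d\omega\le\pi(1+\eta)\kappa_\Sigma,
\qquad \Phi(G)=2b-g(G)-\eta\ln G .
\end{equation}
On $(0,G_-)$, the derivative
$\Phi'(G)=[(G_+-G)(G_--G)]^{-1/2}-\eta/G$ is increasing, and
$\Phi(1)=\Phi'(1)=0$. Hence $\Phi\ge0$ there. On $[G_-,G_+]$ we have
$\Phi\ge2b-\eta\ln G_+$. Whenever this last quantity is positive, every
stable amplifier therefore obeys
\begin{equation}
W\le\frac{\pi(1+\eta)\,\kappa_\Sigma}{2b-\eta\ln G_+}.
\label{S:lossy}
\end{equation}
For $G_+=100$ and $G_-=50$, we have $2b=1.7485$ and $\eta=0.01436$, and
the right-hand side is $1.894\,\kappa_\Sigma$. At high gain and fixed
$G_-/G_+$, Eq.~\eqref{S:lossy} reduces to Eq.~\eqref{eq:limit}.

\subsection{Comparison with symmetric matching networks}

Consider two passive networks with identical dynamical matrices $M_0$.
Each is damped only through one port, of rate $\kappa_\Sigma/2$, and a
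gain link $\lambda$ joins them at node $n$. Let
$\psi=[(\omega-M_0)^{-1}]_{nn}$. Reversing the sign of the port damping
turns $M_0$ into $M_0^\dagger$, so a self-energy $\Pi$ at node $n$ of the
signal network gives $|r|=|1-\Pi\psi^*|/|1-\Pi\psi|$. The idler network
supplies $\Pi=-\lambda^2\psi$. Let $r_p$ be the reflection obtained with
the passive load $\Pi=-i\lambda$ instead. Then $|r_p|\le1$ and
\begin{equation}
\sqrt G=\frac{1+\lambda^2|\psi|^2}{|1+\lambda^2\psi^2|}
=\frac12\left(|r_p|+\frac1{|r_p|}\right).
\end{equation}
The imaginary parts of the poles of $r_p$ sum to
$-\lambda-\kappa_\Sigma/4$, and those of its zeros sum to
$-\lambda+\kappa_\Sigma/4$. Equation~\eqref{S:log} then gives the
Bode--Fano inequality $\int\ln|1/r_p|\,d\omega\le\pi\kappa_\Sigma/2$.
Thus $W\le\pi\kappa_\Sigma/(2\arcosh\sqrt{G_-})$, which is
$0.594\,\kappa_\Sigma$ for $G_-=50$ and vanishes at high gain.

\section{Chains that approach the limit}

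We fix $\kappa_s,\kappa_i>0$ and $\alpha_s=1$, and write
$\kappa_\Sigma=\kappa_s+\kappa_i$ and
$\delta=(\kappa_s-\kappa_i)/\kappa_\Sigma$. We first choose the
polynomials $D$ and $Z$ and then find a chain that realizes them. The
Chebyshev roots and the continued-fraction step follow classical filter
synthesis~\cite{darlington,naaman}, except that the continued-fraction
coefficients may here have either sign.

\subsection{Target response}

Choose $G_0\in(G_-,G_+)$ and
$\beta_2>\beta_1>\artanh\sqrt{(G_--1)/(G_0-1)}$. For
$\beta\in[\beta_1,\beta_2]$, define $\beta'$ by
$\sinh\beta'=\sqrt{G_0}\sinh\beta$. With $N\ge2$,
$\theta_k=(2k-1)\pi/2N$, and signs $\tau_k=\pm1$, let
\begin{equation}
D=\prod_{k=1}^N\big[\omega-w\cos(\theta_k+i\beta/N)\big],\qquad
Z=\prod_{k=1}^N\big[\omega-w\cos(\theta_k-i\tau_k\beta'/N)\big].
\end{equation}
The zeros of $D$ lie in the lower half-plane. Together with their
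conjugates, they are the zeros of $\sinh^2\beta+T_N^2(\omega/w)$, where
$T_N$ is the Chebyshev polynomial. Likewise, the zeros of $Z$ and their
conjugates are those of $\sinh^2\beta'+T_N^2(\omega/w)$. For every choice
of signs, therefore,
\begin{equation}
|Z|^2-|D|^2=C\equiv\frac{w^{2N}}{4^{N-1}}(G_0-1)\sinh^2\beta,\qquad
\left|\frac ZD\right|^2
=1+\frac{(G_0-1)\sinh^2\beta}{\sinh^2\beta+T_N^2(\omega/w)} .
\label{S:target}
\end{equation}
This gain never exceeds $G_0<G_+$, and for $|\omega|\le w$ it is at
least $1+(G_0-1)\tanh^2\beta>G_-$.

To match the given linewidths, the $\omega^{N-1}$ coefficients of $D$
and $Z$ must have imaginary parts $(\kappa_i+\kappa_s)/2$ and
$(\kappa_i-\kappa_s)/2$. Since $\sum_k\sin\theta_k=1/\sin(\pi/2N)$,
these conditions are
\begin{equation}
2w=\kappa_\Sigma\frac{\sin(\pi/2N)}{\sinh(\beta/N)},\qquad
\sin\frac{\pi}{2N}\sum_k\tau_k\sin\theta_k
=\delta\,\frac{\sinh(\beta/N)}{\sinh(\beta'/N)} .
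\label{S:match}
\end{equation}
The first condition fixes $w$. If $\delta=0$, the second holds with
$\tau_k=(-1)^k$, because
$2\cos(\pi/2N)\sin\theta_k=\sin(k\pi/N)+\sin[(k-1)\pi/N]$ and the sum
telescopes to zero.

If $\delta\ne0$, the right-hand side of the second condition lies in
$(-1,1)$ and tends to $\delta\beta/\beta'$ as $N\to\infty$. The derivative
$d\beta'/d\beta=[G_0(1+\sinh^2\beta)/(1+G_0\sinh^2\beta)]^{1/2}$ is
strictly decreasing and $\beta'=0$ at $\beta=0$, so $\beta/\beta'$ is
strictly increasing. As $\beta$ ranges over $[\beta_1,\beta_2]$, the
right-hand side thus covers an interval whose length stays bounded away
from zero. Flipping the signs one at a time moves the left-hand side from
$-1$ to $1$ in steps of at most $\pi/N$. For all large $N$, some choice
of signs and some $\beta\in[\beta_1,\beta_2]$ therefore satisfy
Eq.~\eqref{S:match}.

The resulting bandwidth is at least
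$\kappa_\Sigma\sin(\pi/2N)/\sinh(\beta_2/N)$, which tends to
$\pi\kappa_\Sigma/(2\beta_2)$. Taking $G_0$ close to $G_+$ lets
$\beta_2$ be as close to $b$ as desired.

\subsection{Realization by gain and conversion links}

Taking real and imaginary parts coefficient by coefficient, define
\begin{equation}
P=\frac{\re(D+Z)}2,\quad Q=\frac{\im(D-Z)}{\kappa_s},\quad
U=\frac{\im(D+Z)}{\kappa_i},\quad V=\frac{2\re(Z-D)}{\kappa_s\kappa_i}.
\end{equation}
The polynomial $P$ is monic of degree $N$. By Eq.~\eqref{S:match}, $Q$
and $U$ are monic of degree $N-1$. Inverting the definitions gives
\begin{equation}
D=P+\frac i2(\kappa_sQ+\kappa_iU)-\frac{\kappa_s\kappa_i}{4}V,
\label{S:DZ}
\end{equation}
and $Z$ is the same expression with $\kappa_s\to-\kappa_s$.
Equation~\eqref{S:target} becomes
\begin{equation}
QU-PV=-C/(\kappa_s\kappa_i)<0 .
\label{S:bezout}
\end{equation}
In particular, $P$ and $Q$ are coprime.

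Starting from $P_0=P$ and $P_1=Q$, apply the Euclidean algorithm,
\begin{equation}
P_{j-1}=(\omega-d_j)P_j-B_jP_{j+1},\qquad j=1,\dots,N-1,
\label{S:euclid}
\end{equation}
with $P_j$ monic of degree $N-j$ and $P_{N-1}=\omega-d_N$. We call the
pair $(P,Q)$ regular if every remainder has full degree, so that all
$B_j\ne0$. For a regular pair, define a chain by
\begin{equation}
\sigma_1=1,\quad\sigma_{j+1}=\sigma_j\sgn B_j,\quad
h_{jj}=\sigma_jd_j,\quad h_{j,j+1}=h_{j+1,j}=\sqrt{|B_j|}.
\end{equation}
Link $j$ is a conversion link if $B_j>0$ and a gain link if $B_j<0$.

Equation~\eqref{S:euclid} is the determinant recursion for the
tridiagonal matrix $\omega-\sigma h$. Its determinant is thus $P$, and
deleting the first mode gives $Q$. Let $U'$ and $V'$ be the determinants
obtained by deleting the last mode and both end modes, respectively. The
Desnanot--Jacobi identity gives $QU'-PV'=\prod_jB_j$. Both $U$ and $U'$
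are therefore constant multiples of the inverse of $Q$ modulo $P$. Both
are monic of degree $N-1$, so $U'=U$. Comparison with
Eq.~\eqref{S:bezout} then gives $V'=V$ and
\begin{equation}
\prod_jB_j=-C/(\kappa_s\kappa_i).
\label{S:prod}
\end{equation}
The product is negative, so the last mode is idler-like.

We now add the dampings $\kappa_s$ and $\kappa_i$ to the end modes.
Expanding $\det(\omega-M)$ in these two entries reproduces
Eq.~\eqref{S:DZ}, and similarly for $Z$. The chain is therefore stable
and has the gain of Eq.~\eqref{S:target}. It has $\ell=0$, so
$N_{\mathrm{add}}=1/2$.

Suppose instead that $(P,Q)$ is not regular. The $B_j$ are rational
functions of the coefficients of $P$ and $Q$. None vanishes identically,
since any chain with nonzero links gives a regular pair. Hence $(P,Q)$
is a limit of regular pairs. Because $P$ and $Q$ are coprime, the
solution of $Q\tilde U-P\tilde V=1$ with $\deg\tilde U\le N-1$ and
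$\deg\tilde V\le N-2$ depends continuously on the pair. By
Eq.~\eqref{S:bezout}, the leading coefficient of $\tilde U$ at $(P,Q)$ is
$-\kappa_s\kappa_i/C\neq0$. The quantities $U'$, $V'$, and $\prod_jB_j$
of the approximating chains thus converge to $U$, $V$, and
$-C/(\kappa_s\kappa_i)$. Sufficiently close chains are stable and end in
an idler-like mode, and their gains converge to Eq.~\eqref{S:target}
uniformly on the real axis. The strict margins in the gain window are
preserved, which completes the proof.

For $N=2$, $\kappa_s=\kappa_i$, $G_0=100$, and $\beta=b=0.8742$,
Eqs.~\eqref{S:match} and \eqref{S:prod} give $W=2w=1.57\,\kappa_\Sigma$
and $\lambda=\sqrt C/\kappa_s=3.9\,W$, as quoted in the main text.

\subsection{Signal-mode loss}

At fixed total $\kappa_s$, the matrix $M$ does not depend on $\alpha_s$.
If $r_1$ is the reflection for $\alpha_s=1$, then
$r=1-\alpha_s+\alpha_sr_1$. It suffices to design $r_1$ for the amplitude
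window with edges $[\sqrt{G_\pm}\mp(1-\alpha_s)]/\alpha_s$. At high gain
and fixed $G_-/G_+$, this window has the same limiting value of $b$.
Equation~\eqref{S:lossy} is therefore asymptotically sharp for every
$\alpha_s>0$.

\section{Three-mode amplifier}

This section proves Eq.~\eqref{eq:guarantee}. We use $s=-i\omega$,
$\gamma_m=\kappa_m/2$, and $y=\mu/w$, so that $2w=\kappa_\Sigma/(2y)$. We
hold $y$ fixed when $\nu$ is varied.

\subsection{Poles and center gain}

For Eq.~\eqref{eq:three}, the reflection is
$r=1-2\alpha_s\gamma_sk(s)/p(s)$, where
\begin{equation}
k(s)=(s+\gamma_i)(s+\gamma_d)+J^2,\qquad
p(s)=(s+\gamma_s)k(s)-\lambda^2(s+\gamma_d).
\end{equation}
The polynomial $q$ is positive on the real axis, so
Eq.~\eqref{eq:design} defines real couplings. It also gives
$\gamma_s-\gamma_d=\gamma_i/\nu$, $\mu-\gamma_s=\gamma_i(\nu-1)/2\nu$, and
$\mu-\gamma_d=\gamma_i(\nu+1)/2\nu$. Consequently,
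\begin{equation}
p(-\gamma_s)=\frac{\lambda^2\gamma_i}{\nu}=(\mu-\gamma_s)\,q(-\gamma_s),
\qquad
p(-\gamma_d)=\frac{J^2\gamma_i}{\nu}=(\mu-\gamma_d)\,q(-\gamma_d).
\end{equation}
The monic cubics $p(s)$ and $(s+\mu)q(s)$ have the same $s^2$
coefficient, $2\mu$, and agree at two distinct points, so they are equal.
All their zeros have $\re s<0$, which proves stability. With
$p_0=p(0)=\mu(\mu^2+3w^2/4)$ and $\xi=\omega/w$, expansion gives
\begin{equation}
|p(-i\omega)|^2=p_0^2+\omega^2\left(\omega^2-\tfrac34w^2\right)^2
=p_0^2\left[1+\epsilon^2T_3^2(\xi)\right],\qquad
\epsilon=\frac1{4y^3+3y}.
\end{equation}

Write $r(0)=-A$ and $k_0=k(0)$. Let $A_0$ be the value of $A$ for
$\alpha_s=1$, so that $A+1=\alpha_s(A_0+1)$. Since
$p_0=\gamma_sk_0-\lambda^2\gamma_d$,
\begin{equation}
A_0+1=\frac{2\gamma_sk_0}{p_0},\qquad
A_0-1=\frac{2\gamma_d\lambda^2}{p_0}
=(\nu-1)\frac{\gamma_d}{\mu}\frac{q(-\gamma_s)}{q(0)} .
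\label{S:A}
\end{equation}
We have $\gamma_d<\gamma_s<\mu$ and
$q(-\gamma_s)=q(0)-\gamma_s(\mu-\gamma_s)<q(0)$, so $A\le A_0\le\nu$. As
$\nu$ runs from 1 to $\infty$, $A_0$ varies continuously from 1 to
$\infty$. Equation~\eqref{S:A} also shows that $\lambda$ and $J$ grow as
the fourth root of the power gain.

\subsection{3-dB bandwidth}

The transfer amplitudes are $|\chi_{12}|=\lambda|s+\gamma_d|/|p|$ and
$|\chi_{13}|=\lambda J/|p|$. Equation~\eqref{S:ul} becomes
\begin{equation}
u=\frac{4\alpha_s\gamma_s\lambda^2(\gamma_dk_0+\gamma_i\omega^2)}{|p|^2},
\qquad
\ell=\frac{4\alpha_s(1-\alpha_s)\gamma_s^2
\left[(k_0-\omega^2)^2+(\gamma_i+\gamma_d)^2\omega^2\right]}{|p|^2}.
\end{equation}
Equations~\eqref{S:G} and \eqref{S:A} then give the exact gain
$G=1+\mathcal N(\omega)/[1+\epsilon^2T_3^2(\xi)]$, with
\begin{equation}
\mathcal N=A^2-1+(A+1)\frac{\omega^2}{k_0}
\left[(A_0-1)\frac{\gamma_i}{\gamma_d}
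+(1-\alpha_s)(A_0+1)
\left(2-\frac{\omega^2+(\gamma_i+\gamma_d)^2}{k_0}\right)\right].
\label{S:N}
\end{equation}
We assume $A\ge8$ from here on.

For the lower bound, Eq.~\eqref{S:A} gives
$2k_0\ge9(\mu^2+3w^2/4)\ge(\gamma_i+\gamma_d)^2+w^2$, because
$\gamma_i+\gamma_d\le2\mu$. The square bracket in Eq.~\eqref{S:N} is thus
nonnegative in the band, and
\begin{equation}
G\ge G_{\mathrm{lo}}\equiv1+\frac{A^2-1}{1+\epsilon^2},
\qquad|\omega|\le w .
\label{S:lo}
\end{equation}

For the upper bound, we drop the negative term in Eq.~\eqref{S:N} and use
$w^2/k_0=2\gamma_s/[(A_0+1)\mu(y^2+3/4)]$. For all $\omega$, this gives
$\mathcal N\le(A^2-1)(1+\zeta\xi^2)$ with
\begin{equation}
\zeta=\frac{\Theta}{(A-1)(y^2+3/4)},\qquad
\Theta=\frac{\gamma_s}{\mu}\left[
2\,\frac{A_0-1}{A_0+1}\frac{\gamma_i}{\gamma_d}+4(1-\alpha_s)\right].
\label{S:zeta}
\end{equation}
Let $\rho=\gamma_i/\gamma_s\le1$. From $\nu\ge A_0$ we have
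$\gamma_d/\gamma_s\ge1-1/A_0$ and $\mu/\gamma_s\ge1+\rho(1-1/A_0)/2$. Hence
\begin{equation}
\Theta\le\frac{2\rho A_0/(A_0+1)+4(1-\alpha_s)}{1+\rho(1-1/A_0)/2}
\le\frac43+2.8\,(1-\alpha_s).
\label{S:Theta}
\end{equation}
The middle expression is monotonic in $\rho$, so the last step needs
checking only at the endpoints. At $\rho=0$ it follows from
$1.2(1-\alpha_s)<4/3$. At $\rho=1$ it follows from
$4A_0^2/[(A_0+1)(3A_0-1)]\le4/3$ and $8A_0/(3A_0-1)\le64/23<2.8$. We may
therefore replace $\Theta$ in Eq.~\eqref{S:zeta} by this upper bound.

For $\xi^2\ge4/5$, we have $(\xi^2-3/4)^2\ge(\xi^2-4/5)/5$, and so
$T_3^2(\xi)=16\xi^2(\xi^2-3/4)^2\ge2.56\,(\xi^2-4/5)$. If
$\zeta\le2.56\,\epsilon^2$, it follows that
$1+\zeta\xi^2\le(1+0.8\zeta)[1+\epsilon^2T_3^2(\xi)]$ for every real
$\xi$. At all frequencies, then,
\begin{equation}
G\le G_{\mathrm{hi}}\equiv1+(A^2-1)(1+0.8\zeta).
\label{S:hi}
\end{equation}

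The following choices of $y$ give the three cases of
Eq.~\eqref{eq:guarantee}. The bounds are evaluated at the center
amplitude $A=A_*$ and rounded outward.
\begin{center}
\begin{tabular}{lccccccc}
\hline\hline
 & $\;y\;$ & $\;2w/\kappa_\Sigma\;$ & $\;1/\epsilon\;$ & $\;A_*\;$ &
 $\zeta$ & $G_{\mathrm{lo}}$ & $G_{\mathrm{hi}}$\\
\hline
$\alpha_s=1$      & 1/3 & 1.5  & 31/27 & 28/3 & \;0.186\; & \;49.96\; & \;99.92\;\\
$\alpha_s\ge1/2$  & 2/5 & 1.25 & 1.456 & 8    & 0.430 & 43.8 & 85.7\\
$\alpha_s>0$      & 1/2 & 1    & 2     & 8    & 0.591 & 51.4 & 93.8\\
\hline\hline
\end{tabular}
\end{center}
Each row satisfies $\zeta\le2.56\,\epsilon^2$,
$G_{\mathrm{hi}}\le2G_{\mathrm{lo}}$, and $G_{\mathrm{hi}}<100$. For
$A>A_*$, the bound on $\zeta$ decreases, while
\begin{equation}
2G_{\mathrm{lo}}-G_{\mathrm{hi}}
=1+\frac{1-\epsilon^2}{1+\epsilon^2}(A^2-1)
-\frac{0.8\,\Theta}{y^2+3/4}(A+1)
\end{equation}
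increases in each row, with $\Theta$ held at its upper bound. For all
$A\ge A_*$, the gain on $[-w,w]$ is thus at least half the peak gain.

Let $\nu_*$ be the largest $\nu$ for which $A=A_*$. On $[\nu_*,\infty)$
we have $A\ge A_*$, and the peak gain is a continuous function of $\nu$
that starts below 100 and diverges. Every peak gain of 20~dB or more is
therefore attained, which proves Eq.~\eqref{eq:guarantee}.

As $A\to\infty$, $\zeta\to0$ for every $\alpha_s$, and any $y$ with
$\epsilon<1$ becomes admissible. The limiting value is
$y=\sinh[\ln(1+\sqrt2)/3]=0.298$. It gives $2w=1.678\,\kappa_\Sigma$, or
94\% of the high-gain limit $1.782\,\kappa_\Sigma$.

\subsection{Setting the dump linewidth with pumps}

Take two idler-like modes with linewidths $\kappa_<<\kappa_d<\kappa_>$,
and choose $\phi$ so that
$\kappa_<\cos^2\phi+\kappa_>\sin^2\phi=\kappa_d$. Define
\begin{equation}
\hat x_d=\hat x_<\cos\phi+\hat x_>\sin\phi,\qquad
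\hat x_\perp=-\hat x_<\sin\phi+\hat x_>\cos\phi .
\end{equation}
Conversion couplings $J\cos\phi$ and $J\sin\phi$ connect the idler to
$\hat x_d$ alone. In this basis, the damping matrix has diagonal entries
$\kappa_d$ and $\kappa_<+\kappa_>-\kappa_d>0$, and off-diagonal entry
$\kappa_x=(\kappa_>-\kappa_<)\sin\phi\cos\phi$.

A third conversion pump, phase locked to the other two, couples the two
modes with $h_{<>}=-i\kappa_x/2$. This antisymmetric coupling is
unchanged by the rotation, so $M_{d\perp}=-h_{d\perp}-i\kappa_x/2=0$.
This is the directional-coupling condition of Metelmann and
Clerk~\cite{mc15}. The matrix $M$ is now block triangular: $\hat x_\perp$
is damped and does not act on the other modes. Stability, gain, and
zero-temperature added noise are exactly those derived above. In
Eqs.~\eqref{eq:design} and \eqref{eq:guarantee}, $\kappa_\Sigma$ still
denotes $\kappa_s+\kappa_i+\kappa_d$; the damping of $\hat x_\perp$ is
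left unused.

\subsection{Worked example and thermal noise}

In units of $2\pi\times1$~MHz, the example of the main text has
$\gamma_s=30$, $\gamma_i=10$, $\gamma_d=29.17$, $\mu=34.58$, and
$w=103.75$. Equation~\eqref{eq:design} gives $\lambda=224.1$ and
$J=243.4$. Equation~\eqref{S:A} gives $A=10.14$, and
Eq.~\eqref{S:zeta} with the exact $\Theta$ gives $\zeta=0.062$. The
bounds \eqref{S:lo} and \eqref{S:hi} are then $G_{\mathrm{lo}}=58.9$ and
$G_{\mathrm{hi}}=107.9$. The NDPA with the same center gain has
$\lambda=[\gamma_s\gamma_i(A-1)/(A+1)]^{1/2}=15.7$. At fixed couplings, a
1\% error in $\kappa_d$ changes the three-mode center gain by about 0.4~dB.

For $\alpha_s=1$ and bath occupations $n_i$ and $n_d$, weighting the two
terms of $u$ by their occupations gives
\begin{equation}
N_{\mathrm{add}}=\frac12+\varphi\,n_i+(1-\varphi)\,n_d,\qquad
\varphi=\frac{\gamma_i(\omega^2+\gamma_d^2)}{\gamma_dk_0+\gamma_i\omega^2}.
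\end{equation}
The NDPA corresponds to $\varphi=1$. In the example, $\varphi$ rises from
0.005 at the band center to 0.063 at the edges. At 200~mK, $n_i=0.258$ at
6.6~GHz and $n_d=0.005$ at 22~GHz, so $N_{\mathrm{add}}<0.53$ across the
band, compared with 0.76 for the NDPA.

\end{document}
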